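# A short proof of the Basmajian-type inequality for Riemannian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balacheff and Fisac bounded the boundary length of a Riemannian surface with one boundary component from below, in terms of its orthospectrum and the volume entropy of its double. We give a one-page proof of a stronger bound, by integrating $e^{-s\,d(x,\cdot)}$ over a half-plane of the universal cover at a point $x$ where this integral is smallest. A short additional argument gives a linear bound for any number of boundary components, which answers a question of theirs.

## 1. Introduction

Let $S$ be a compact connected orientable Riemannian surface with $\chi(S)<0$ and nonempty geodesic boundary of total length $L$. Let $\mathcal A$ be the set of nontrivial homotopy classes of oriented arcs with endpoints on $\partial S$. Endpoints may slide along $\partial S$, and "nontrivial" means not homotopic into $\partial S$. For each $\eta\in\mathcal A$, fix a shortest arc $c_\eta$ in the class $\eta$ and let $\ell_\eta$ be its length. The family $(\ell_\eta)_{\eta\in\mathcal A}$ is the *orthospectrum* of $S$.

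Let $X$ be the universal cover of the double of $S$, with the lifted distance $d$ and area. The *volume entropy* of the double is
$$h=\lim_{R\to\infty}\frac1R\log \operatorname{Area}B(x,R).$$
The limit exists and does not depend on $x\in X$ [Man].

### Known results

If $S$ is hyperbolic, then $h=1$, and Basmajian's identity [Bas] states that
$$L=2\sum_{\eta\in\mathcal A}\log\coth(\ell_\eta/2).$$
For arbitrary metrics, Balacheff and Fisac proved the following.

**Theorem** ([BF, Theorem 1.1]). *If $\partial S$ is connected, then*
$$L\ \ge\ \frac2h\,\operatorname{arcsinh}\Bigg(\sum_{\eta\in\mathcal A}\frac1{1+e^{h\ell_\eta}}\Bigg).\tag{BF}$$

They left open whether an analogue holds for several boundary components. I know of no other proof of (BF), and of no improvement of it.

### What is new

The main contribution is the short proof, in Section 2, of the following theorem.

**Theorem 1.** *If $\partial S$ is connected, then*
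$$\sum_{\eta\in\mathcal A}e^{-h\ell_\eta}\ \le\ \sinh(hL/2).$$

This forces $h>0$. Since $1/(1+e^t)<e^{-t}$, it implies (BF) under the same hypotheses.

Section 3, which is not needed for (BF), derives more from the same key inequality.

**Theorem 2.** *For any number of boundary components,*
$$hL\ \ge\ \sum_{\eta\in\mathcal A}\log\coth(h\ell_\eta/2)\ \ge\ 2\sum_{\eta\in\mathcal A}e^{-h\ell_\eta}.$$

Thus both the connectedness hypothesis and the $\operatorname{arcsinh}$ can be removed from (BF). By Basmajian's identity, the first inequality cannot be improved by a factor greater than $2$.

### Comparison with the original proof, and credit

Like [BM], the proof in [BF] passes through metric graphs. It builds a graph from $\partial S$ and $n$ of the arcs, and applies a theorem of Lim [Lim] to get a positive solution of a linear system in $6n$ unknowns. Eliminating unknowns yields an inequality for the entropy of the graph. That entropy is then compared with $h$, using an injection between fundamental groups defined on words of arbitrary length and the orbit-counting description of entropy. Finally $n\to\infty$.

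The proof below needs no graphs, linear system, Perron–Frobenius theory, words or orbit counting. It works directly from the definition of $h$, using the triangle inequality and a geometric series.

Its ingredients have precedents. The disjoint half-planes are those behind Basmajian's identity. They also appear in the first step of the ping-pong lemma of [BF], and the idea of travelling along $\partial S$ and the arcs $c_\eta$ in the double comes from that paper. The weight $e^{-sd}$ with $s>h$ is a standard device [Pat, BCG]. Comparing the mass of a set with the masses of disjoint copies inside it is in the spirit of Culler and Shalen [CS]. Evaluating at a minimum is classical, and [BF] does so for its linear system. For related entropy bounds obtained from normal forms and transfer matrices in CAT($-1$) spaces, see [Hou].

## 2. Proof of Theorem 1

Steps 1 and 2 hold for any number of boundary components.

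### Step 1. Disjoint half-planes

Call the components of the preimage of $\partial S$ in $X$ *walls*. Since $\chi(S)<0$, the surface $S$ also carries a hyperbolic metric with geodesic boundary. Doubling this metric identifies $X$ with $\mathbb H^2$. The walls become a locally finite family of disjoint geodesics, and the nontrivial deck transformations become hyperbolic translations. We use this picture only for topology: all lengths and areas refer to the original metric.

Let $H$ be one of the two half-planes bounded by a wall $W$. The walls cut $X$ into closed pieces; let $P$ be the piece in $H$ adjacent to $W$. It is convex in $\mathbb H^2$, so it is the universal cover of one copy of $S$. Each boundary wall of $P$ other than $W$ cuts off a half-plane on the side away from $P$. These half-planes are pairwise disjoint and contained in $H$.

Let $\mathcal C$ be the set of all lifts to $P$ of the arcs $c_\eta$ that start on $W$. We claim that *the arcs in $\mathcal C$ end on distinct walls, all different from $W$.*

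Since $P$ is simply connected, an arc ending on $W$ would represent a trivial class. For the same reason, two arcs ending on the same wall $W'$ represent the same class $\eta$, so both are lifts of $c_\eta$. The deck transformation carrying one to the other then preserves both $W$ and $W'$. A nontrivial hyperbolic translation preserves only one geodesic, so the two arcs coincide. This proves the claim.

Hence the endpoint $q_c$ of each $c\in\mathcal C$ lies on the boundary of a half-plane $H_c\subset H$, and the $H_c$ are pairwise disjoint.

### Step 2. The key inequality

Fix $s>h$ and put
$$u(x)=\frac12\int_X e^{-s\,d(x,y)}\,dy,$$
where $dy$ denotes area. The integral is at most $\sum_{k\ge0}e^{-sk}\operatorname{Area}B(x,k+1)$, which is finite because $s>h$. The function $u$ is positive, and it is continuous because $u(x')\le e^{s\,d(x,x')}u(x)$. It is invariant under deck transformations, so it descends to the double.

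The reflection of the double lifts to an isometry of $X$ that fixes any given wall pointwise and exchanges its two sides. So, for $x$ on a wall, $u(x)$ equals the integral of $e^{-s\,d(x,\cdot)}$ over either half-plane bounded by that wall.

Let $w:\mathbb R\to W$ be an arclength parametrization. For $c\in\mathcal C$, let $w(t_c)$ be its starting point and $\ell(c)$ its length. Travelling along $W$ and then along $c$ gives
$$d(w(t),y)\le |t-t_c|+\ell(c)+d(q_c,y).$$
Since the $H_c$ are disjoint subsets of $H$, it follows that
$$u(w(t))\ \ge\ \sum_{c\in\mathcal C}\int_{H_c}e^{-s\,d(w(t),y)}\,dy\ \ge\ \sum_{c\in\mathcal C}e^{-s|t-t_c|}\,e^{-s\ell(c)}\,u(q_c).\tag{$*$}$$

### Step 3. Evaluation at a minimum

Now let $\partial S$ be connected. By compactness, $u$ attains a minimum $m>0$ on $\partial S$. Choose $w$ so that $u(w(0))=m$.

The lifts of $c_\eta$ in $\mathcal C$ start at the points $w(t_\eta+nL)$, $n\in\mathbb Z$, for some $t_\eta\in[0,L)$. Put $t=0$ in $(*)$, use $u(q_c)\ge m$, and divide by $m$:
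$$1\ \ge\ \sum_{\eta\in\mathcal A}e^{-s\ell_\eta}\sum_{n\in\mathbb Z}e^{-s|t_\eta+nL|}.$$
Summing the geometric series and applying the AM–GM inequality, the inner sum equals
$$\frac{e^{-st_\eta}+e^{-s(L-t_\eta)}}{1-e^{-sL}}\ \ge\ \frac{2e^{-sL/2}}{1-e^{-sL}}=\frac1{\sinh(sL/2)}.$$
Thus $\sum_\eta e^{-s\ell_\eta}\le\sinh(sL/2)$ for every $s>h$. Letting $s\downarrow h$, monotone convergence gives Theorem 1, and with it (BF). ∎

## 3. Several boundary components: proof of Theorem 2

We keep $s>h$ and $u$ as above. This time we evaluate $(*)$ at the starting point of each arc.

Write $\bar\eta$ for the reverse of $\eta$. We have $\bar\eta\ne\eta$. Otherwise some deck transformation would exchange two walls, and its square would be a nontrivial translation preserving both. So we may take $c_{\bar\eta}$ to be $c_\eta$ reversed.

Let $\eta^-$ and $\eta^+$ be the initial and terminal points of $c_\eta$, and set
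$$r_\eta=e^{-s\ell_\eta}\,\frac{u(\eta^+)}{u(\eta^-)},\qquad\text{so that}\qquad \sqrt{r_\eta r_{\bar\eta}}=e^{-s\ell_\eta}.$$
For $0\le r<1$, let
$$\psi(r)=\log\frac{1+r}{1-r}=2\Big(r+\frac{r^3}3+\frac{r^5}5+\cdots\Big).$$

**Lemma.** *Let $\eta_1,\dots,\eta_N\in\mathcal A$ be distinct classes starting on a boundary component of length $\lambda$. Then each $r_{\eta_j}<1$, and*
$$\sum_{j=1}^N\psi(r_{\eta_j})\le s\lambda .$$

*Proof.* Assume $N\ge1$, and take the wall $W$ above this component. After renumbering the classes, we can list their lifts in $\mathcal C$ as $(c_j)_{j\in\mathbb Z}$, where $c_j$ represents $\eta_j$ (indices modulo $N$) and starts at $w(t_j)$, with
$$t_j\le t_{j+1},\qquad t_{j+N}=t_j+\lambda .$$
Write $r_j=r_{\eta_j}$, and define
$$a_j=e^{-s\ell(c_j)}u(q_{c_j}),\qquad A_j=\sum_{i<j}a_ie^{-s(t_j-t_i)},\qquad B_j=\sum_{i>j}a_ie^{-s(t_i-t_j)}.$$
These three sequences are positive, finite and $N$-periodic. They satisfy
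$$A_j+a_j=e^{s(t_{j+1}-t_j)}A_{j+1},\qquad B_j+a_j=e^{s(t_j-t_{j-1})}B_{j-1}.$$
Taking logarithms and summing over a period gives
$$\sum_{j=1}^N\log\Big(1+\frac{a_j}{A_j}\Big)=s\lambda=\sum_{j=1}^N\log\Big(1+\frac{a_j}{B_j}\Big).\tag{1}$$

Inequality $(*)$ at $t=t_j$ gives $A_j+a_j+B_j\le u(w(t_j))=a_j/r_j$. Hence $r_j<1$ and
$$\frac{a_j}{A_j+B_j}\ge\frac{r_j}{1-r_j}.\tag{2}$$
For $a>0$, the function $z\mapsto\log(1+a/z)$ is convex on $(0,\infty)$. Averaging the two sums in (1) and then using (2), we obtain
$$s\lambda\ \ge\ \sum_{j=1}^N\log\Big(1+\frac{2a_j}{A_j+B_j}\Big)\ \ge\ \sum_{j=1}^N\log\Big(1+\frac{2r_j}{1-r_j}\Big)=\sum_{j=1}^N\psi(r_j).\qquad∎$$

*Proof of Theorem 2.* Let $F\subset\mathcal A$ be finite and closed under reversal. Applying AM–GM to each term of the power series of $\psi$ gives $\psi(r)+\psi(r')\ge2\psi(\sqrt{rr'})$. Sum the lemma over the boundary components, and pair each $\eta\in F$ with $\bar\eta$:
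$$sL\ \ge\ \sum_{\eta\in F}\psi(r_\eta)\ \ge\ \sum_{\eta\in F}\psi(e^{-s\ell_\eta})=\sum_{\eta\in F}\log\coth(s\ell_\eta/2).$$
Let $s\downarrow h$, and then let $F$ exhaust $\mathcal A$. This proves the first inequality of Theorem 2. The second follows from $\psi(r)\ge2r$. ∎
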